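\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\cone}{cone}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
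\newcommand{\kk}{\mathbf{k}}

\begin{document}

\title{Short cycles in triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a criterion, involving a single object, for a $\Hom$-finite Krull--Schmidt triangulated category to come from a hereditary abelian category. Suppose that the category is connected, and that some indecomposable object $X$ admits no pair of non-zero maps $X\to Y\to X[-i]$ with $Y$ indecomposable and $1\leq i\leq 5$. We show that it is then the bounded derived category of a hereditary abelian category, or an orbit category of one. We deduce that in a connected category of neither form, every indecomposable object can be reached from every other by at most sixteen non-zero maps between indecomposables.
\end{abstract}

\keywords{Hereditary categories; Orbit categories; Short cycles; Silting objects.}

\maketitle

\section*{Introduction}

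Algebras built from hereditary abelian categories can often be recognized by a condition on their indecomposable objects. Happel, Reiten and Smal{\o} \cite{hrs} did this for the quasi-tilted algebras, which include the tilted algebras of Happel and Ringel \cite{hr}. Their condition is that the global dimension is at most two, and that no indecomposable module has both projective and injective dimension above one. Dropping the first requirement gives the shod algebras of Coelho and Lanzilotta \cite{cl}. Buan and Zhou \cite{bz} identified these, over an algebraically closed field, with the endomorphism algebras of 2-term silting complexes over hereditary categories.

There are corresponding results for triangulated categories. Happel and Zacharia \cite{hz} proved that a finite dimensional algebra is derived equivalent to a hereditary category exactly when its indecomposable perfect complexes have bounded length. Chen and Ringel \cite{cr} showed that a connected triangulated category is of the form $D^b(\HH)$, with $\HH$ hereditary, exactly when there is an indecomposable object $X$ with no path from $X[1]$ to $X$; see also Hubery \cite{hu}. These conditions are global: they involve all degrees, or paths of all lengths.

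Hereditary categories also give rise to the orbit categories $D^b(\HH)/F$. Keller \cite{k2} proved that these are triangulated for suitable $F$, and they include the cluster categories of \cite{bmrrt} and their higher analogues. The recognition theorems for them start from substantial extra structure. Amiot \cite{am} assumes that there are finitely many indecomposable objects. Keller and Reiten \cite{kr} and Hanihara \cite{ha} assume a Calabi--Yau property and a cluster tilting object of a special kind.

We show that both kinds of categories are detected by a local condition, which concerns one object and five degrees, and needs no extra structure. It uses a graded form of the short cycles of Reiten, Skowro\'nski and Smal{\o} \cite{rss}.

\begin{definition}
A {\em path} of length $n$ in a triangulated category is a sequence $X_0\to X_1\to\cdots\to X_n$ of non-zero morphisms between indecomposable objects. A path $X\to Y\to X[j]$ is called a {\em short cycle of degree $j$} at $X$.
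\end{definition}

Isomorphisms are allowed in a path, and compositions may vanish. In $D^b(\HH)$ every short cycle has degree $0$, $1$ or $2$. Our main result is as follows.

\begin{theorem}\label{main}
Let $\T$ be a connected $\Hom$-finite Krull--Schmidt triangulated category over a field $\kk$.
\begin{itemize}
\item[(a)] Suppose that at some indecomposable object there is no short cycle of degree $-5,\dots,-1$. Then there is an $\Ext$-finite hereditary abelian category $\HH$ such that $\T$ is equivalent, compatibly with the shift, to $D^b(\HH)$ or to $D^b(\HH)/F$ for an autoequivalence $F$. If $\T$ is algebraic, then $F$ and the functor $D^b(\HH)\to\T$ can be chosen to be triangle functors.
\item[(b)] If $\T$ is of neither of these two forms, then for any indecomposable objects $X$ and $Y$ there is a path of length at most $16$ from $X$ to $Y$.
\end{itemize}
\end{theorem}

The bound in (b) is independent of the category, and it applies to $Y=X[n]$ for every $n$. Orbit categories have to be excluded, since they satisfy no uniform bound. We do not claim that the numbers $5$ and $16$ are optimal. Orbit categories in which $F$ moves objects by only a few degrees, such as the ordinary cluster categories, do not satisfy the hypothesis of (a).

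That hypothesis follows from a condition resembling the shod property: there is an object $X\neq0$ such that for each indecomposable $Y$,
\begin{equation}\label{eq:shod}
\text{either }\Hom(X,Y)=0,\quad\text{or }\Hom(X,Y[i])=0\text{ for }2\leq i\leq 6.
\end{equation}
As applications, we extend the theorem of Happel and Zacharia to all connected $\Hom$-finite Krull--Schmidt triangulated categories, and show that for an algebra it is enough to test one simple module. We relate the endomorphism algebras of silting objects in $\T$ to silting theory in $D^b(\HH)$. We also recognize higher cluster categories, up to a finite cyclic quotient, without a cluster tilting object.

The main tool is that every path can be shortened to length two, at the cost of a shift of known sign. For $\Ext$-finite hereditary abelian categories, shortening to length two is due to van Roosmalen \cite[Theorem~5.1]{vr}. We need it before any hereditary category is available. The use of cones to modify paths goes back to \cite{hz}, and our construction of $\HH$ is a local version of the one in \cite{cr}.

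Section~\ref{sec:back} collects preliminaries, and Section~\ref{sec:two} contains the shortening result. In Section~\ref{sec:hearts} we construct $\HH$ and $F$ and prove Theorem~\ref{main}, except for the statement on triangle functors, which is the subject of Section~\ref{sec:alg}. The applications are given in Section~\ref{sec:app}, and two examples close the paper.

\section{Background and notation}\label{sec:back}

Throughout, $\T$ is an essentially small $\kk$-linear triangulated category which is $\Hom$-finite and Krull--Schmidt. We may assume that the shift $[1]$ is an automorphism. Subcategories are full and closed under isomorphisms, and $gf$ denotes $f$ followed by $g$. For subcategories $\mathcal U$ and $\mathcal V$, the objects $M$ admitting a triangle $U\to M\to V\to U[1]$ with $U\in\mathcal U$ and $V\in\mathcal V$ form the subcategory $\mathcal U\ast\mathcal V$. A triangulated category is {\em algebraic} if it is $H^0$ of a pretriangulated dg $\kk$-category. A {\em homological functor} may be covariant or contravariant.

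We always assume that $\T$ is {\em connected}, that is, non-zero and not a product of two non-zero triangulated categories. Equivalently, any two indecomposable objects are linked by finitely many steps, each of which is a shift or a non-zero morphism between indecomposables, in either direction \cite[Proposition~4.2]{cr}. We call $\T$ {\em semisimple} if all non-zero morphisms between indecomposables are invertible.

The next two lemmas are standard.

\begin{lemma}\label{lem:summand}
Let $A\to B'\oplus B''\to C\to A[1]$ be a triangle. If the component $B'\to C$ is zero, then $A\to B'$ is a split epimorphism. If the component $A\to B'$ is zero, then $B'\to C$ is a split monomorphism.
\end{lemma}

\begin{proof}
In the first case, the inclusion of $B'$ factors through $A$. The second case is dual.
\end{proof}

\begin{lemma}\label{lem:three}
If $\T$ is not semisimple, then for each indecomposable $Y$ there is a path of length $3$ from $Y$ to $Y[1]$.
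\end{lemma}

\begin{proof}
Since $\T$ is connected, there is a non-zero non-invertible morphism $f\colon A\to B$ between indecomposables with $Y=A$ or $Y=B$. Let $C$ be an indecomposable summand of its cone. As $f\neq0$, Lemma~\ref{lem:summand} shows that the components $B\to C$ and $C\to A[1]$ are non-zero. So $A\to B\to C\to A[1]\to B[1]$ is a path.
\end{proof}

Let $\HH$ be a hereditary abelian category. Every object of $D^b(\HH)$ is a finite direct sum of shifts of objects of $\HH$, and $\Hom(\HH,\HH[i])=0$ for $i\neq0,1$. Following \cite{cr}, we call $\T$ {\em hereditary} if it is equivalent to such a category $D^b(\HH)$, compatibly with the shift. For an autoequivalence $F$, the orbit category $D^b(\HH)/F$ has the objects of $D^b(\HH)$, and morphism spaces $\bigoplus_{k\in\Z}\Hom(Y,F^kZ)$.

The following combines \cite[Propositions~1.2.4 and~1.3.13]{bbd} with \cite[Lemmas~2.1 and~3.1, Proposition~3.2]{cr}.

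\begin{proposition}\label{prop:bbd}
Let $\HH$ be an additive subcategory of an algebraic triangulated category $\mathcal S$, which is closed under extensions and generates $\mathcal S$ as a triangulated category. Assume that $\Hom(\HH,\HH[i])=0$ for $i\neq0,1$, and that the cone of each morphism in $\HH$ lies in $\HH[1]\ast\HH$. Then $\HH$ is hereditary abelian, every object of $\mathcal S$ is a finite direct sum of shifts of objects of $\HH$, and $\mathcal S$ is triangle equivalent to $D^b(\HH)$.
\end{proposition}

\section{Paths of length two}\label{sec:two}

The whole paper rests on the next proposition. The triangle \eqref{eq:mv} in its proof is modelled on the exact sequence in \cite[Lemma~4.1]{hr}, with $I$ in the role of the image of $g$.

\begin{proposition}\label{prop:key}
Let $H$ and $H'$ be homological functors on $\T$. Assume that there is a path $Y\to Z$ with $H(Y)\neq0$ and $H'(Z)\neq0$. Then there are an indecomposable object $W$ and $e\in\{0,1\}$ such that $H(W)\neq0$ and $H'(W[e])\neq0$.
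\end{proposition}

\begin{proof}
Assume the contrary, so that for each indecomposable $W$,
\begin{equation}\label{eq:contra}
H(W)\neq0\quad\Longrightarrow\quad H'(W)=0=H'(W[1]).
\end{equation}
Let $G=Y\oplus Z$, and let $\CC$ be the smallest subcategory containing $G$ which is closed under extensions and direct summands. Put $\ell(M)=\dim_\kk\Hom(G,M)$. If $M\in\CC$ and $\ell(M)=0$, then $\Hom(\CC,M)=0$, and so $M=0$. Keeping $\CC$ and $\ell$ fixed, we now replace $Y\to Z$ by a path $g\colon Y\to Z$ in $\CC$ with $H(Y)\neq0\neq H'(Z)$ for which $\ell(Y)+\ell(Z)$ is minimal.

Complete $g$ to a triangle
\[K\oplus L\xrightarrow{(a\ b)}Y\xrightarrow{g}Z\to(K\oplus L)[1],\]
where $H(L)=0$ and $H$ is non-zero on each indecomposable summand of $K$. Then $H'(K[1])=0$ by \eqref{eq:contra}. Choose triangles
\[K\xrightarrow{a}Y\xrightarrow{p}I\to K[1]\quad\text{and}\quad L\xrightarrow{b}Y\xrightarrow{q}E\to L[1].\]
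We have $I\neq0$, since $ga=0$ and $g\neq0$. The octahedral axiom for $L\to K\oplus L\to Y$ gives a triangle
\begin{equation}\label{eq:KEZ}
K\xrightarrow{qa}E\to Z\to K[1].
\end{equation}
Let $Z'$ be the cone of $\binom pq\colon Y\to I\oplus E$. The octahedral axiom for $Y\to I\oplus E\to I$ gives a triangle $Z'\to K[1]\to E[1]\to Z'[1]$ whose middle map is $\pm(qa)[1]$. Hence $Z'\cong Z$, and there is a triangle
\begin{equation}\label{eq:mv}
Y\to I\oplus E\to Z\to Y[1].
\end{equation}
So $I$ and $E$ lie in $\CC$, and $\ell(I)+\ell(E)\leq\ell(Y)+\ell(Z)$.

From $H(L)=0\neq H(Y)$ we get $H(E)\neq0$. From $H'(K[1])=0\neq H'(Z)$ and \eqref{eq:KEZ} we get $H'(E)\neq0$. Choose indecomposable summands $E_1$ and $E_2$ of $E$ with $H(E_1)\neq0\neq H'(E_2)$. They are not isomorphic, by \eqref{eq:contra}. As $\ell(I)>0$, it follows that
\begin{equation}\label{eq:drop}
\ell(E_1)+\ell(E_2)<\ell(Y)+\ell(Z).
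\end{equation}

The object $I\oplus E$ has at least three indecomposable summands, so \eqref{eq:mv} does not split. If $\Hom(E_1,Z)$ were zero, the component $Y\to E_1$ would be invertible by Lemma~\ref{lem:summand}, and \eqref{eq:mv} would split. Hence there is a path $E_1\to Z$, and dually a path $Y\to E_2$. Minimality gives $\ell(E_1)\geq\ell(Y)$ and $\ell(E_2)\geq\ell(Z)$, which contradicts \eqref{eq:drop}.
\end{proof}

For indecomposable objects $X$ and $Y$, let
\[\Sigma(X,Y)=\{j\in\Z\mid\text{there is a path }X\to W\to Y[j]\}.\]
Thus $\Sigma(X,Y[n])=\Sigma(X,Y)-n$, and $\Sigma(X,X)$ is the set of degrees of short cycles at $X$. We also use the auxiliary set $\Sigma'(X,Y)$ of those $j$ for which some indecomposable $W$ satisfies $\Hom(X,W)\neq0\neq\Hom(Y[j],W)$.

\begin{lemma}\label{lem:moves}
Let $X$ be indecomposable and let $Y\to Z$ be a path.
\begin{itemize}
\item[(a)] If $j\in\Sigma(X,Y)$, then $\Sigma(X,Z)$ contains $j-1$ or $j$.
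\item[(b)] If $j\in\Sigma(X,Z)$, then $\Sigma'(X,Y)$ contains $j-1$ or $j$.
\item[(c)] If $j\in\Sigma'(X,Z)$, then $\Sigma'(X,Y)$ contains $j$ or $j+1$.
\item[(d)] If $j\in\Sigma'(X,Y)$, then $\Sigma(X,Y)$ contains $j$ or $j+1$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case, let $W$ be the indecomposable object provided by the assumption on $j$. The assertion is Proposition~\ref{prop:key} for the following data.
\[\begin{array}{c|ccc}
 &\text{path}&H&H'\\ \hline
\text{(a)}&W\to Y[j]&\Hom(X,-)&\Hom(-,Z[j])\\
\text{(b)}&W\to Z[j]&\Hom(X,-)&\Hom(Y[j],-)\\
\text{(c)}&Z[j]\to W&\Hom(Y[j],-)&\Hom(X,-)\\
\text{(d)}&Y[j]\to W&\Hom(-,Y[j])&\Hom(X,-)
\end{array}\]
The resulting integer is $j-e$ in (a) and (b), and $j+e$ in (c) and (d).
\end{proof}

\begin{lemma}\label{lem:sigma}
Let $X$, $Y$ and $Z$ be indecomposable.
\begin{itemize}
\item[(a)] If $Y\to Z$ is a path and $j\in\Sigma(X,Z)$, then $\Sigma(X,Y)$ meets $[j-1,j+1]$.
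\item[(b)] If $i,j\in\Sigma(X,Y)$, then $\Sigma(X,X)$ meets $[i-j-1,i-j+2]$.
\item[(c)] If $i\in\Sigma(X,Y)$ and $j\in\Sigma(Y,Z)$, then $\Sigma(X,Z)$ meets $[i+j-2,i+j]$.
\item[(d)] The set $\Sigma(X,Y)$ is not empty.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply Lemma~\ref{lem:moves}(b) and then Lemma~\ref{lem:moves}(d).

\noindent(b) There is a path $X[-j]\to W\to Y$. Parts (b), (c) and (d) of Lemma~\ref{lem:moves} give in turn $e_1,e_2,e_3\in\{0,1\}$ such that
\begin{gather*}
i-e_1\in\Sigma'(X,W),\qquad i-e_1+e_2\in\Sigma'(X,X[-j]),\\
i-e_1+e_2+e_3\in\Sigma(X,X[-j])=\Sigma(X,X)+j.
\end{gather*}

\noindent(c) Apply Lemma~\ref{lem:moves}(a) to both steps of a path $Y\to W\to Z[j]$.

\noindent(d) We have $0\in\Sigma(X,X)$. Since $\T$ is connected, the claim follows from (a) and Lemma~\ref{lem:moves}(a).
\end{proof}

\section{Local hearts and orbit categories}\label{sec:hearts}

An orbit category need not have a bounded t-structure. We use instead subcategories which behave like a hereditary heart within a limited range of degrees.

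\begin{definition}\label{def:local}
A non-zero additive subcategory $\HH$ of $\T$, closed under direct summands, is a {\em local heart} if it has the following properties.
\begin{itemize}
\item[(L1)] $\HH\cap\HH[i]=0$ for $1\leq i\leq4$.
\item[(L2)] Let $Y\to Z$ be a path. If $Y\in\HH$, then $Z\in\HH\cup\HH[1]$. If $Z\in\HH$, then $Y\in\HH\cup\HH[-1]$.
\item[(L3)] Any two indecomposable objects of $\HH$ are linked by a zigzag of paths in $\HH$.
\end{itemize}
\end{definition}

By (L1) and (L2), the middle term of a path of length two lies in $\HH$ whenever both end terms do.

\begin{proposition}\label{prop:heart}
Let $X$ be indecomposable with $\Sigma(X,X)\cap[-5,-1]=\emptyset$. Let $\HH$ consist of the finite direct sums of those indecomposable objects $Y$ for which $\Sigma(X,Y)$ contains $0$, but neither $-1$ nor $-2$. Then $\HH$ is a local heart containing $X$.
\end{proposition}

\begin{proof}
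Clearly $X\in\HH$. Write $\Sigma(Y)=\Sigma(X,Y)$. An indecomposable object $Y$ lies in $\HH[i]$ if and only if $\Sigma(Y)$ contains $-i$, but neither $-i-1$ nor $-i-2$. By Lemma~\ref{lem:sigma}(b), no two elements of $\Sigma(Y)$ differ by $3$ or $4$. Hence
\begin{equation}\label{eq:gap}
\Sigma(Y)\cap[-4,-1]=\emptyset\quad\text{for all indecomposable }Y\in\HH.
\end{equation}
This proves (L1).

Let $Y\to Z$ be a path, and suppose first that $Y\in\HH$. By Lemma~\ref{lem:sigma}(a) and \eqref{eq:gap}, neither $-2$ nor $-3$ is in $\Sigma(Z)$. If $-1\in\Sigma(Z)$, then $Z\in\HH[1]$. Otherwise $0\in\Sigma(Z)$ by Lemma~\ref{lem:moves}(a), and $Z\in\HH$.

Suppose next that $Z\in\HH$. By Lemma~\ref{lem:moves}(a) and \eqref{eq:gap}, neither $-1$ nor $-2$ is in $\Sigma(Y)$. If $0\in\Sigma(Y)$, then $Y\in\HH$. Otherwise $1\in\Sigma(Y)$ by Lemma~\ref{lem:sigma}(a), and $Y\in\HH[-1]$. This proves (L2).

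Finally, each indecomposable $Y\in\HH$ admits a path $X\to W\to Y$, and then $W\in\HH$. This proves (L3).
\end{proof}

The second step is the following.

\begin{proposition}\label{prop:orbit}
A local heart $\HH$ is an $\Ext$-finite hereditary abelian category, and $\T$ is equivalent, compatibly with the shift, to $D^b(\HH)$ or to an orbit category $D^b(\HH)/F$.
\end{proposition}

We prepare the proof with two lemmas, in which $\HH$ is a fixed local heart.

\begin{lemma}\label{lem:abelian}
The category $\HH$ has the following properties.
\begin{itemize}
\item[(a)] $\Hom_\T(\HH,\HH[i])=0$ for $-3\leq i\leq-1$ and for $2\leq i\leq4$.
\item[(b)] $\HH$ is closed under extensions in $\T$.
\item[(c)] $\HH$ is abelian, and its short exact sequences are given by the triangles of $\T$ with all three terms in $\HH$.
\item[(d)] $\HH$ is hereditary, and $\Ext^1_\HH(C,A)\cong\Hom_\T(C,A[1])$ functorially in $A,C\in\HH$.
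\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $Y\to Z[i]$ be a path with $Y,Z\in\HH$. Then $Z\in\HH[-i]\cup\HH[1-i]$ by (L2). For the stated values of $i$, this contradicts (L1).

\noindent(b) Let $A\to B\to C\to A[1]$ be a triangle with $A,C\in\HH$. By Lemma~\ref{lem:summand}, an indecomposable summand of $B$ is a summand of $A$, a summand of $C$, or the middle term of a path of length two with ends in $\HH$. So it lies in $\HH$.

\noindent(c) Let $f\colon Y\to Z$ be a morphism in $\HH$. By Lemma~\ref{lem:summand}, each indecomposable summand of its cone receives a non-zero map from $Z$ or is a summand of $Y[1]$. So the cone is $K[1]\oplus L$ with $K,L\in\HH$. The octahedral axiom gives triangles
\[K\to Y\xrightarrow{p}I\to K[1]\quad\text{and}\quad I\xrightarrow{u}Z\to L\to I[1]\]
with $f=up$. The same argument shows that an indecomposable summand of $I$ lies in $\HH\cup\HH[1]$, by the first triangle, and in $\HH\cup\HH[-1]$, by the second. Hence $I\in\HH$.

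Since $\Hom_\T(\HH,\HH[-1])=0$, the first two maps of a triangle with terms in $\HH$ form a kernel-cokernel pair in $\HH$. So $f$ has kernel $K$ and cokernel $L$, and $I$ is both its coimage and its image. Thus $\HH$ is abelian. If $f$ is a monomorphism, then $K=0$, so every short exact sequence comes from a triangle.

\noindent(d) The connecting morphism $C\to A[1]$ of such a triangle is determined by the other two maps, since $\Hom_\T(A[1],C)=0$. Together with (b) and (c), this gives the functorial isomorphism. Since $\Hom_\T(\HH,\HH[2])=0$, the functors $\Ext^1_\HH(C,-)$ preserve epimorphisms, and so $\HH$ is hereditary.
\end{proof}

For an indecomposable object $Y$ of $\T$, put $N(Y)=\{n\in\Z\mid Y\in\HH[n]\}$. By (L1), distinct elements of $N(Y)$ differ by at least $5$. So for each path $Y\to Z$, condition (L2) shows that the relation
\begin{equation}\label{eq:rel}
m-n\in\{0,1\},\qquad n\in N(Y),\ m\in N(Z),
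\end{equation}
defines an order-preserving bijection $N(Y)\to N(Z)$. Also $N(Y[1])=N(Y)+1$. As $\T$ is connected, the ordered sets $N(Y)$ are all isomorphic, and in particular non-empty.

Consider the category whose objects are the pairs $(Y,n)$, with $Y$ indecomposable and $n\in N(Y)$, and whose morphism spaces are
\[\Hom((Y,n),(Z,m))=\begin{cases}\Hom_\T(Y,Z)&\text{if }m-n\in\{0,1\},\\0&\text{otherwise.}\end{cases}\]
Morphisms are composed as in $\T$, which is possible because $\Hom_\T(\HH,\HH[2])=0$. Let $\D$ be the category of formal finite direct sums of these pairs, with shift $(Y,n)[1]=(Y[1],n+1)$. Then $(Y,n)\mapsto Y$ defines a faithful and dense additive functor
\[\pi\colon\D\to\T\]
which commutes with the shift. By Lemma~\ref{lem:abelian}(d), sending $(Y[n],n)$ to $Y[n]$, for $Y\in\HH$, defines an equivalence $\D\simeq D^b(\HH)$ which also commutes with the shift.

\begin{lemma}\label{lem:deck}
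Either every set $N(Y)$ has one element, or every set $N(Y)$ is unbounded in both directions.
\end{lemma}

\begin{proof}
Suppose that $N(Y)$ has distinct elements $n$ and $n'$. By (L3), the objects $(Y,n)$ and $(Y,n')$ are linked in $\D$ by shifts and paths. Composing the corresponding bijections gives an order-preserving permutation of $N(Y)$ taking $n$ to $n'$. A subset of $\Z$ with a largest or a smallest element has no non-trivial permutation of this kind. Since the sets $N(Y)$ are all isomorphic, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:orbit}]
The first assertion is contained in Lemma~\ref{lem:abelian}. In the first case of Lemma~\ref{lem:deck}, let $\Gamma$ be the trivial group. In the second case, put $F(Y,n)=(Y,n^+)$, where $n^+$ is the successor of $n$ in $N(Y)$. The bijections \eqref{eq:rel} preserve successors. Hence $F$ extends to an automorphism of $\D$ which commutes with the shift and satisfies $\pi F=\pi$. Let $\Gamma$ be the group generated by $F$.

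In both cases, $\Gamma$ acts simply transitively on each $N(Y)$. Therefore, for all $A,B\in\D$,
\begin{equation}\label{eq:cover}
\Hom_\T(\pi A,\pi B)=\bigoplus_{\gamma\in\Gamma}\Hom_\D(A,\gamma B)=\bigoplus_{\gamma\in\Gamma}\Hom_\D(\gamma^{-1}A,B).
\end{equation}
If $A$ and $B$ are indecomposable, at most one summand is non-zero. As $\pi$ is dense, it induces an equivalence $\D\simeq\T$ in the first case, and $\D/F\simeq\T$ in the second.
\end{proof}

It remains to consider the categories to which Proposition~\ref{prop:heart} does not apply.

\begin{proposition}\label{prop:sixteen}
Assume that $\T$ is not semisimple, and that there is a short cycle of degree $-r$ at $Y$, where $1\leq r\leq5$. Then there is a path of length at most $16$ from any indecomposable object $X$ to $Y$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sigma}(c), the set $\Sigma(Y,Y)$ is unbounded below. It contains $0$, so by Lemma~\ref{lem:sigma}(b) it is also unbounded above. Then $\Sigma(X,Y)$ is unbounded above, by Lemma~\ref{lem:sigma}(c,d). Moreover, if $\Sigma(X,Y)$ contains $j$, then it meets $[j-r-2,j-r]$. Descending from a large element, we find that $\Sigma(X,Y)$ meets every set of $r+2$ consecutive integers.

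So there is a path $X\to W\to Y[j]$ with $-1\leq j\leq r$. If $j\leq0$, we reach $Y$ in at most three more steps by Lemma~\ref{lem:three}. If $j\geq1$, the short cycle takes us to $Y[j-r]$ in two steps, and Lemma~\ref{lem:three} takes us from there to $Y$ in $3(r-j)\leq12$ steps.
\end{proof}

Finally, suppose that $\T$ is semisimple. Its indecomposable objects are then the shifts of one object $X$, and $\Delta=\End(X)$ is a division algebra. Define $\D$ and $\pi$ as above, using the pairs $(Y,n)$ with $Y\cong X[n]$, but allowing non-zero morphisms only when $m=n$. Then $\D\simeq D^b(\modd\Delta)$. If $X$ is not periodic under the shift, then $\pi$ is an equivalence. If $X$ has period $s$, then $\T\simeq\D/F$ with $F(Y,n)=(Y,n+s)$. All triangles are sums of trivial ones, so $\pi$ and $F$ are triangle functors.

Together with Propositions~\ref{prop:heart}, \ref{prop:orbit} and~\ref{prop:sixteen}, this proves Theorem~\ref{main}, apart from the last sentence of part (a).

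\section{Algebraic triangulated categories}\label{sec:alg}

We keep the local heart $\HH$ and the functor $\pi\colon\D\to\T$ from the previous section. The following completes the proof of Theorem~\ref{main}.

\begin{proposition}\label{prop:exact}
Assume that $\T$ is algebraic. Call a sequence $A\to B\to C\to A[1]$ in $\D$ a triangle if its image under $\pi$ is a triangle. Then $\D$ is a triangulated category, and it is triangle equivalent to $D^b(\HH)$. In particular, $\pi$ and $F$ are triangle functors.
\end{proposition}

The idea is that triangles are determined by the operations $m_2$ and $m_3$ of a minimal $A_\infty$-model, and that these are too short to cross the gaps in Lemma~\ref{lem:abelian}(a). We refer to \cite[Chapter~I]{se} for $A_\infty$-categories and twisted complexes.

Let $\KK$ be a strictly unital $A_\infty$-category with $m_1=0$. The category $H^0\Tw\KK$ is algebraic triangulated, and it is generated by the objects of $\KK$. Call a twisted complex {\em split} if its differential is zero, so that it is a finite direct sum of shifts of objects of $\KK$. The operations $m_n$ extend to morphisms between split objects by multilinearity and the usual sign rule. The next lemma is a form of the well-known description of triangles by Massey products.

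\begin{lemma}\label{lem:massey}
A sequence $A\xrightarrow{f}B\xrightarrow{g}C\xrightarrow{h}A[1]$ of split objects is a triangle in $H^0\Tw\KK$ if and only if it has the following two properties.
\begin{itemize}
\item[(T1)] For each split object $M$, the functor $\Hom(M,-)$ takes the sequence and its shifts to a long exact sequence.
\item[(T2)] There are $s\colon A[1]\to C$ and $t\colon B[1]\to A[1]$ with
\[1_{A[1]}=\pm m_3(h,g,f)+hs+t\,f[1].\]
\end{itemize}
The sign depends only on the conventions, and not on $\KK$.
\end{lemma}

\begin{proof}
Every triangle satisfies (T1), so we may assume (T1). Then $gf=0$ and $hg=0$. Consider the standard triangle $A\xrightarrow{f}B\xrightarrow{u}\cone(f)\xrightarrow{v}A[1]$, where $\cone(f)$ is $A[1]\oplus B$ with differential given by $f$. Since $m_1=0$, the morphisms $\varphi\colon\cone(f)\to C$ with $\varphi u=g$ are represented by the pairs $(s,g)$, with $s$ arbitrary. The composition $h\varphi$ is represented by $(hs\pm m_3(h,g,f),0)$, and $v$ is represented by $(1,0)$. The boundaries are the pairs $(t\,f[1],0)$. Hence (T2) says exactly that there is $\varphi$ with $\varphi u=g$ and $h\varphi=v$.

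Such a morphism exists if the sequence is a triangle. Conversely, if it exists, then $\Hom(M,\varphi)$ is bijective for every split $M$, by (T1) and the five lemma. The split objects generate, so $\varphi$ is an isomorphism, and the sequence is a triangle.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Let $\GG$ be the graded category with the objects of $\HH$ and with $\GG^i(Y,Z)=\Hom_\T(Y,Z[i])$. Passing from a dg enhancement of $\T$ to a minimal model makes $\GG$ a strictly unital $A_\infty$-category with $m_1=0$. Since $\HH$ generates $\T$, we may identify $\T$ with $H^0\Tw\GG$.

By Lemma~\ref{lem:abelian}(a), we have $\GG^i=0$ for $i=-3,-2,-1,2$. The operation $m_n$ has degree $2-n$. On arguments of degree at most $1$, its value has degree at most $2$. So $\GG^{\leq1}$ is an $A_\infty$-subcategory of $\GG$. If in addition one argument has degree at most $-4$, the value has degree at most $-3$. So $\GG^{\leq-4}$ is an $A_\infty$-ideal of $\GG^{\leq1}$. Let
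\[\overline{\GG}=\GG^{\leq1}/\GG^{\leq-4}\]
be the quotient, whose morphism spaces are $\GG^0\oplus\GG^1$. On arguments of degree $0$ or $1$, the operations $m_2$ and $m_3$ of $\GG$ take values in degrees between $-1$ and $2$, and hence in $\GG^0\oplus\GG^1$. Therefore $m_2$ and $m_3$ of $\overline{\GG}$ are the restrictions of those of $\GG$.

Put $\D'=H^0\Tw\overline{\GG}$. We can identify $\D$ with the subcategory of split objects of $\D'$, and $\pi$ with the functor induced by the inclusion $\GG^0\oplus\GG^1\subset\GG$. We claim that a sequence in $\D$ is a triangle in $\D'$ if and only if its image is a triangle in $\T$. We use Lemma~\ref{lem:massey} on both sides. By \eqref{eq:cover}, condition (T1) holds for the sequence if and only if it holds for the image. As for (T2), the element $1\mp m_3(h,g,f)$ is the same on both sides, and it lies in the summand of \eqref{eq:cover} with $\gamma=1$. Composition with $h$ and with $f[1]$ respects the decomposition \eqref{eq:cover}. So if $s$ and $t$ solve (T2) in $\T$, their components with $\gamma=1$ solve it in $\D$. The converse is clear, and the claim follows.

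In particular, the triangles of $\T$ with terms in $\HH$ give triangles of $\D'$. By Lemma~\ref{lem:abelian}(b), the subcategory $\HH$ of $\D'$ is therefore closed under extensions. Factoring a morphism of $\HH$ through its image and applying the octahedral axiom shows that its cone in $\D'$ lies in $\HH[1]\ast\HH$. By construction, $\Hom_{\D'}(\HH,\HH[i])=0$ for $i\neq0,1$. Proposition~\ref{prop:bbd} now shows that $\D\to\D'$ is an equivalence, and that $\D'$ is triangle equivalent to $D^b(\HH)$. The last assertion follows from $\pi F=\pi$.
\end{proof}

\section{Hereditary categories, silting objects and cluster categories}\label{sec:app}

We begin with the condition from the introduction.

\begin{corollary}\label{cor:shod}
Let $X$ be a non-zero object such that \eqref{eq:shod} holds for every indecomposable $Y$. Then $\T$ satisfies the hypothesis of Theorem~\ref{main}(a).
\end{corollary}

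\begin{proof}
The condition passes to direct summands, so we may take $X$ indecomposable. It then says that $\Sigma'(X,X)$ does not meet $[-6,-2]$. By Lemma~\ref{lem:moves}(b), applied to the identity of $X$, the set $\Sigma(X,X)$ does not meet $[-5,-2]$. If it contained $-1$, it would meet $[-4,-2]$ by Lemma~\ref{lem:sigma}(c).
\end{proof}

The next result shows that the criterion of \cite{cr} needs only paths of length two, and that the criterion of \cite{hz} holds in $\T$ with a single test object.

\begin{corollary}\label{cor:hereditary}
For any indecomposable object $X$, the following are equivalent:
\begin{itemize}
\item[(a)] $\T$ is hereditary;
\item[(b)] there is $w$ such that $|i|\leq w$ whenever $\Hom(X,Y)\neq0\neq\Hom(X,Y[i])$ with $Y$ indecomposable;
\item[(c)] the degrees of the short cycles at $X$ are bounded below;
\item[(d)] there is no short cycle of negative degree at $X$.
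\end{itemize}
\end{corollary}

\begin{proof}
(a)$\Rightarrow$(b): Take $w=1$.

\noindent(b)$\Rightarrow$(c): The set $\Sigma'(X,X)$ is bounded, so $\Sigma(X,X)$ is bounded by Lemma~\ref{lem:moves}(b).

\noindent(c)$\Rightarrow$(d): Use Lemma~\ref{lem:sigma}(c).

\noindent(d)$\Rightarrow$(a): Take the local heart of Proposition~\ref{prop:heart}. If $n\in N(X)$, then $-n\in\Sigma(X,X)$, so $n\leq0$. Hence we are in the first case of Lemma~\ref{lem:deck}, and $\T\simeq D^b(\HH)$.
\end{proof}

A subcategory $\PP=\add\PP$ of a triangulated category is {\em silting} if $\Hom(\PP,\PP[i])=0$ for $i>0$ and no proper thick subcategory contains $\PP$. An object $P$ is silting if $\add P$ is. For a $\Z$-graded algebra $B$, we denote by $\proj^\Z B$ the category of finitely generated graded projective modules.

\begin{corollary}\label{cor:silting}
Assume that $\T$ is algebraic and satisfies the hypothesis of Theorem~\ref{main}(a). Let $B$ be the endomorphism algebra of a silting object $P$ of $\T$. Then there is an $\Ext$-finite hereditary abelian category $\HH$ such that one of the following holds:
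\begin{itemize}
\item[(a)] $B$ is the endomorphism algebra of a silting object of $D^b(\HH)$;
\item[(b)] $B$ has a $\Z$-grading for which $\proj^\Z B$ is equivalent to a silting subcategory of $D^b(\HH)$.
\end{itemize}
\end{corollary}

\begin{proof}
If $\pi$ is an equivalence, we have (a). Otherwise choose $\widetilde P\in\D$ with $\pi\widetilde P\cong P$. By \eqref{eq:cover}, the algebra $B=\bigoplus_k\Hom_\D(\widetilde P,F^k\widetilde P)$ is graded, and $\proj^\Z B$ is equivalent to
\[\PP=\add\{F^k\widetilde P\mid k\in\Z\}=\pi^{-1}(\add P).\]
Since $\pi$ is faithful, $\Hom_\D(\PP,\PP[i])=0$ for $i>0$.

Let $Z\in\D$ be indecomposable. By \cite[Section~2]{ai}, the object $\pi Z$ lies in a subcategory of the form $\add P[a]\ast\add P[a+1]\ast\cdots\ast\add P[b]$, and these subcategories are closed under direct summands. We show by induction on $b-a$ that $Z$ is in the thick subcategory generated by $\PP$. This is clear for $a=b$. For $a<b$, there is a morphism $P'[a]\to\pi Z$, with $P'\in\add P$, whose cone lies in $\add P[a+1]\ast\cdots\ast\add P[b]$. Its restriction to each indecomposable summand of $P'[a]$ belongs to a single summand of \eqref{eq:cover}. So it is the image of a morphism $Q[a]\to Z$ with $Q\in\PP$. As $\pi$ is a triangle functor, the induction hypothesis applies to the indecomposable summands of the cone of this morphism. Hence $\PP$ is silting.
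\end{proof}

\begin{corollary}\label{cor:algebra}
Let $A$ be a connected finite dimensional algebra and $S$ a simple $A$-module. Let $\Theta$ be the set of integers $|i-j|$ such that $S$ is a composition factor of both $H^i(Y)$ and $H^j(Y)$, for some indecomposable $Y\in K^b(\proj A)$.
\begin{itemize}
\item[(a)] $A$ is derived equivalent to a hereditary abelian category if and only if $\Theta$ is finite.
\item[(b)] If $\Theta\cap[2,6]=\emptyset$, then $A$ has a $\Z$-grading, possibly trivial, such that $K^b(\proj^\Z A)$ is triangle equivalent to the bounded derived category of a hereditary abelian category.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\T=K^b(\proj A)$, and let $X$ be the projective cover of $S$. Then $\Hom(X,Y[i])\neq0$ if and only if $S$ is a composition factor of $H^i(Y)$.

(a) Necessity is clear. If $\Theta$ is finite, then $\T$ is triangle equivalent to some $D^b(\HH)$, by Corollary~\ref{cor:hereditary} and Proposition~\ref{prop:exact}. The summands of $A$ lie in finitely many $\HH[i]$. So there is a bound on those $n$ for which an indecomposable $Y$ satisfies $\Hom(A,Y)\neq0\neq\Hom(Y,A[n])$. Taking for $Y$ the truncated minimal projective resolutions of the simple modules shows that $A$ has finite global dimension. Thus $D^b(\modd A)\simeq\T$.

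(b) Corollary~\ref{cor:shod} applies. If $\pi$ is an equivalence, use the trivial grading, for which $K^b(\proj^\Z A)$ is a direct sum of copies of $\T$. Otherwise take $P=A$ in the proof of Corollary~\ref{cor:silting}. The silting subcategory $\PP\simeq\proj^\Z A$ then has no negative extensions either, since $\pi$ is faithful. By Keller's tilting theorem \cite{k1}, we get $D^b(\HH)\simeq K^b(\PP)$.
\end{proof}

We say that $\T$ is {\em weakly $d$-Calabi--Yau} if $\Hom(Y,Z)$ is dual to $\Hom(Z,Y[d])$, functorially in $Y$ and $Z$. If $D^b(\HH)$ has a Serre functor $\nu$, the {\em $d$-cluster category} of $\HH$ is $D^b(\HH)/\nu^{-1}[d]$.

\begin{corollary}\label{cor:cy}
Assume that $\T$ is weakly $d$-Calabi--Yau with $d\neq0,1$, and satisfies the hypothesis of Theorem~\ref{main}(a). Then $\T\simeq D^b(\HH)/F$, where $D^b(\HH)$ has a Serre functor $\nu$ and $F^r\cong\nu^{-1}[d]$ for some $r\neq0$. So $\T$ is the quotient of the $d$-cluster category of $\HH$ by a cyclic group of order $|r|$.
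\end{corollary}

\begin{proof}
The duality is given by linear forms $t_Y$ on $\Hom_\T(Y,Y[d])$ such that
\[(f,h)\mapsto t_Y(hf)=t_Z(f[d]\,h)\]
is a perfect pairing between $\Hom_\T(Y,Z)$ and $\Hom_\T(Z,Y[d])$. In particular $\Hom_\T(Y,Y[d])\neq0$ for $Y\neq0$, so $\T$ is not hereditary. By \eqref{eq:cover}, for each indecomposable $A\in\D$ there is a unique integer $r(A)$ with $\Hom_\D(A,F^{-r(A)}A[d])\neq0$. It is non-zero, since $d\neq0,1$.

Let $f\colon A\to B$ be a path in $\D$. There are an integer $r$ and a morphism $h\colon B\to F^{-r}A[d]$ pairing non-trivially with $f$. Then $hf\neq0$ and $(F^{-r}f[d])h\neq0$, so $r(A)=r=r(B)$. Also $r(A[1])=r(A)$. By (L3), the function $r$ is therefore constant. The pairing thus restricts to a perfect pairing between $\Hom_\D(A,B)$ and $\Hom_\D(B,F^{-r}A[d])$, which means that $F^{-r}[d]$ is a Serre functor.
\end{proof}

\begin{remark}\label{rem:converse}
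Theorem~\ref{main}(a) has an approximate converse. Suppose that $\HH$ satisfies (L2), and that $\HH\cap\HH[i]=0$ for $1\leq i\leq m$. A path of length $n$ starting in $\HH$ ends in $\HH[e]$ for some $0\leq e\leq n$. So for indecomposable $X\in\HH$, every path from $X[1]$ to $X$ has length at least $m$, and there is no short cycle of degree $-(m-2),\dots,-1$ at $X$. In the $d$-cluster category of a hereditary algebra $H$, the image of $\modd H$ has these properties with $m=d-2$. Hence the hypothesis of Theorem~\ref{main}(a) holds there for all $d\geq9$.
\end{remark}

\section{Two examples}\label{sec:examples}

The first example shows that orbit categories are needed in Theorem~\ref{main} already for perfect complexes over finite dimensional algebras. Let $Q$ be an oriented cycle with $n\geq8$ vertices, and let $A$ be the quotient of $\kk Q$ by all paths of length two. Number the indecomposable projective modules $P_i$, for $i\in\Z/n$, so that the non-zero radical maps are those from $P_i$ to $P_{i+1}$.

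Let $\HH\subset K^b(\proj A)$ consist of the complexes whose term in degree $e$ lies in $\add P_e$, for each $e$. Every minimal complex is a direct sum of complexes in $\HH,\HH[1],\dots,\HH[n-1]$. The composition of two radical maps is zero, so $\HH$ is equivalent to the category of finite dimensional representations of the quiver
\[\cdots\longrightarrow\bullet\longrightarrow\bullet\longrightarrow\bullet\longrightarrow\cdots\]
We have $\HH[n]=\HH$ and $\HH\cap\HH[i]=0$ for $0<i<n$. Moreover, $\Hom(\HH,\HH[i])=0$ unless $i\equiv0,1$ modulo $n$. So $\HH$ is a local heart, and $K^b(\proj A)\simeq D^b(\HH)/F$, where $F$ is $[n]$ composed with a translation of the quiver by $n$ steps. By Remark~\ref{rem:converse}, the hypothesis of Theorem~\ref{main}(a) holds, and every path from $P_0[1]$ to $P_0$ has length at least $n-1$. But $K^b(\proj A)$ is not hereditary, since $A$ has infinite global dimension.

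The second example shows that the short cycles in Corollary~\ref{cor:hereditary} cannot be replaced by self-extensions. Let $E$ be a complex elliptic curve, identified with $\Pic^0E$. Choose $x\in E$ and $L\in\Pic^0E$ linearly independent over $\Z$, and let $\Phi=t_x^*(-)\otimes L$, where $t_x$ is translation by $x$. By \cite[Sections~4 and~9]{k2}, the category
\[\T=D^b(\coh E)/\Phi[2]\]
is triangulated. Each indecomposable sheaf $Y$ is an iterated self-extension of a stable sheaf $V$, by Atiyah's classification \cite{at}. If $V$ has rank $r$ and degree $d$, then so has $\Phi^kV$, and their determinants differ by $k(rL-dx)$. So for $k\neq0$ these stable sheaves have the same slope and are not isomorphic. By Serre duality, $\Hom(Y,\Phi^kY[i])=0$ for all $i$ and all $k\neq0$.

It follows that every indecomposable object of $\T$ has self-extensions only in degrees $0$ and $1$. However, for any point $p$, the path $\mathcal O_E\to\mathcal O_p\to L[1]$ is a short cycle of degree $-1$ in $\T$, because $L[2]\cong\mathcal O_E$ there. So $\T$ is not hereditary.

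\end{document}
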